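\documentclass[a4paper,10pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\e}{\epsilon}
\newcommand{\im}{\mathrm{i}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Sch}{Sch}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
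\allowdisplaybreaks

\title{A short proof of the modulational instability\\ of Wilton ripples in deep water}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hsiao, Maspero, Pasquali and Sun have shown that small Wilton ripples on deep water,
of amplitude $\e$ and on the positive branch, are unstable in two intervals of Floquet
exponents near $\frac98\e^2$. The intervals have width of order $\e^{9/2}$, and the
unstable eigenvalues fill two strictly convex isolas of size $\e^{7/2}$. We give a short
proof of this result, with all its constants and with slightly smaller remainders.
In conformal variables the spectral problem is a scalar self-adjoint pencil. We apply the
pencil to the reciprocal of the derivative of the conformal map. The resulting exact
identity shows that the long wave couples to the ripple only at order $\e^3$, and it
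expresses the coupling through the leading term of the profile. A Schur complement then
leaves a single scalar equation. Neither a Kato basis nor a block diagonalization is needed.
The stability of the negative branch follows by changing the sign of $\e$.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

On deep water with gravity $1$ and surface tension $\kappa$, a linear wave of wave number
$k>0$ travels with speed $\sqrt{1/k+\kappa k}$. Throughout this paper
\[
 \kappa=\tfrac12 ,
\]
so that the wave numbers $1$ and $2$ share the speed $c_0:=\sqrt{3/2}$. The small
$2\pi$-periodic traveling waves that contain both harmonics at leading order are the
\emph{Wilton ripples} \cite{Wilton}. They form a positive and a negative branch, with profiles
\[
 \eta(x)=\e\big(\cos x\pm\tfrac12\cos2x\big)+\cO(\e^2).
\]
Reeder and Shinbrot \cite{RS} proved their existence, and Toland and Jones \cite{TJ}
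described how they bifurcate. Variational reductions for resonant waves were developed in
\cite{CN,BBMM}.

\paragraph{Linear instability of Wilton ripples.}
The stability of these waves has been studied through amplitude equations \cite{Jones},
numerically \cite{DT,TDW}, and in finite depth by an Evans function \cite{HY}. In infinite
depth, the spectrum near the origin for Floquet exponents of order $\e^2$ was determined by
Hsiao, Maspero, Pasquali and Sun \cite{HMPS}. The purpose of this paper is to prove their
result by a much shorter route.

Let $\cL_{\mu,\e}$ be the Bloch operator, with Floquet exponent $\mu$, of the water wave
equations linearized at the ripple of amplitude $\e>0$ on the positive branch. It is defined
in Section~\ref{sec:2}, and it is the operator called $\cL_{\mu,\e,1}$ in \cite{HMPS}.

\begin{itemize}
\item {\bf Notation.} $\cO(a_1,\dots,a_p)$ is a quantity bounded by a constant times
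$|a_1|+\dots+|a_p|$, uniformly in all parameters. We put $\sigma_E:=1$ and $\sigma_H:=-1$.
\end{itemize}

\begin{theorem}\label{thm:main}
One can find $\e_*>0$, $\delta\in(0,\frac18)$ and, for $X\in\{E,H\}$, continuous functions
$\mu_X^0,\mu_X^\pm$ on $[0,\e_*)$ satisfying
\begin{equation}\label{eq:mu}
 \mu_X^0=\frac98\e^2-\Big(\frac{153}{64}+\sigma_X\frac{57\sqrt3}{32}\Big)\e^3+\cO(\e^4),
 \qquad
 \mu_X^\pm=\mu_X^0\pm\frac{81}{64}\e^{9/2}+\cO(\e^{11/2}),
\end{equation}
and $\mu_E^-<\mu_E^0<\mu_E^+<\mu_H^-<\mu_H^0<\mu_H^+$ for $\e>0$, with the following
property. In the region
\[
 \cW:=\big\{(\mu,\e):\ 0<\e<\e_*,\ |\mu-\tfrac98\e^2|<\delta\e^2\big\},
\]
the spectrum of $\cL_{\mu,\e}$ near the origin is separated from the rest and consists of six
eigenvalues $\lambda_E^\pm,\lambda_H^\pm,\lambda_G^\pm$, counted with algebraic multiplicity.
The pair $\lambda_G^\pm$ is purely imaginary. For $X\in\{E,H\}$, the pair $\lambda_X^\pm$ has
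nonzero real part exactly when $\mu_X^-(\e)<\mu<\mu_X^+(\e)$. At both ends of this interval
$\lambda_X^+=\lambda_X^-\in\im\R$.
\end{theorem}

\begin{theorem}\label{thm:isolas}
Let $X\in\{E,H\}$.

\smallskip\noindent{\bf Eigenvalues.}
There are real functions $\omega_X,D_X$ on $\cW$ such that
$\lambda_X^\pm=\im\omega_X\pm\sqrt{D_X}$, where $\sqrt{D_X}$ means $\im\sqrt{|D_X|}$ when
$D_X\le0$. The function $D_X$ is positive exactly for $\mu_X^-<\mu<\mu_X^+$, and
\begin{equation}\label{eq:D}
 D_X(\mu_X^0(\e)+\nu,\e)=\frac{729}{8192}\e^7-\frac{\nu^2}{18\e^2}
 +\cO\Big(\e^8,\ \e^5\nu,\ \frac{\nu^2}{\e},\ \frac{\nu^3}{\e^4}\Big).
\end{equation}

\noindent{\bf Isolas.}
Fix $\e\in(0,\e_*)$. As $\mu$ runs through $[\mu_X^-,\mu_X^+]$, the eigenvalues $\lambda_X^\pm$
fill a regular, real analytic, simple closed curve $\Gamma_X(\e)$. It bounds a strictly convex
domain and crosses the imaginary axis at right angles. The curve $\Gamma_E(\e)$ lies in the upper
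half-plane, $\Gamma_H(\e)$ lies in the lower one, and
\[
 \max_{\Gamma_X(\e)}|\re\lambda|=\frac{27\sqrt2}{128}\e^{7/2}+\cO(\e^{9/2}).
\]
\end{theorem}

We add two comments.

\smallskip\noindent\emph{1. The statements.}
These are Theorems 1.1 and 1.2 of \cite{HMPS}. The remainders $\e^{11/2}$, $\e^8$ and $\e^{9/2}$
are smaller than the ones there by a factor $\e^{1/2}$, because our reduced equation is analytic
in $\e$ and not only in $\sqrt\e$. No lemma or expansion of \cite{HMPS} is used in the proof.

\smallskip\noindent\emph{2. The negative branch.}
Up to a translation, the negative branch is the continuation of the positive one to $\e<0$.
Its stability for $\e^2\le\mu\le2\e^2$, also proved in \cite{HMPS}, follows from the same
reduced equation (Appendix~\ref{app:neg}).

\medskip\noindent{\bf Strategy of the proof.}
As explained in \cite{HMPS}, the instability comes from the collision of a long gravity wave, of
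frequency close to $\pm\sqrt\mu$, with an internal oscillation of the ripple, of frequency close to
$\pm\sqrt{9/8}\,\e$. The difficulty is that the coupling between the two is very weak. In
\cite{HMPS} its first two possible orders cancel, and the third is found by expanding a Kato basis,
computing a $6\times6$ Hamiltonian matrix, making a singular symplectic change of basis, and
decoupling the blocks in two further steps. We choose a basis in which these cancellations are
already built in.

Let $z(u)$ be the conformal parametrization of the surface and $J=|z'|^2$. After one unknown is
eliminated, the eigenvalue problem for $\lambda=\im\omega$ becomes a scalar equation $Tf=0$,
self-adjoint for real $\omega$. The main observation (Lemma~\ref{lem:long}) is the identity
\begin{equation}\label{eq:key}
 T\Big(\frac1{z'}\Big)=\Big(1+\kappa\mu^2-\frac{(\omega-c\mu)^2}{\mu}\Big)J+\rho .
\end{equation}
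The bracket is the dispersion relation of the long wave on flat water. The remainder $\rho$ is
explicit, and each of its terms is $\mu$ or $\omega^2$ times a function that vanishes with $\e$.
Hence $\rho=\cO(\e^3)$, and its leading term involves only the leading term of the profile. Since
the functions orthogonal to $J$ do not see the first term in \eqref{eq:key}, the coupling is just
$\rho$.

On the functions orthogonal to $J$, the pencil is a small perturbation of the Hessian of the steady
problem. We read off both the wave and this Hessian from one quartic polynomial in two complex
variables. Eliminating the nonresonant modes gives a $5\times5$ matrix (Theorem~\ref{thm:matrix}),
and the theorems follow from its determinant.

The function $1/z'$ has a simple meaning. It describes a rigid displacement of the surface by the
complex vector $(\im,1)$, which is the circular motion of the fluid under a long wave. A ripple
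carried along in this way feels only the strain and the acceleration of the long wave, both of order
$\mu$. This picture goes back to Longuet-Higgins and Stewart \cite{LHS}.

\paragraph{Comparison with earlier work.}
To our knowledge, \cite{HMPS} contains the only previous proof. It follows the method of Berti,
Maspero and Ventura \cite{BMV} for the Benjamin--Feir instability, which had been established by
Bridges and Mielke \cite{BrM} in finite depth and by Nguyen and Strauss \cite{NS} in infinite depth.
From \cite{HMPS} we take the scaling $\mu\sim\e^2$ and the last step, in which the endpoints are
located relative to an exact center and each isola is compared in $C^2$ with a circle. Horizontal and
vertical translations are used there to evaluate particular matrix entries. Sun and Wahl\'en
\cite{SW} also shorten their computations by starting from the exact kernel at $\mu=0$.

The variational formulation in conformal variables is Babenko's \cite{Bab}, with a length term added.
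The change of unknown \eqref{eq:N} is the transformation used by Plotnikov \cite{Pl} and by Buffoni,
Dancer and Toland \cite{BDT} to study the second variation. For gravity waves, a scalar quadratic
eigenvalue problem in conformal variables was used numerically by Dyachenko and Semenova \cite{DS}.
The corresponding system, with the identities that come from translations, was analyzed by Dyachenko,
Marangell and Pelinovsky \cite{DP,DMP}. We have not found \eqref{eq:key} in these works.

\section{Wilton ripples and their linearized operator}\label{sec:2}

On $\T=\R/2\pi\Z$ we write $\av f$ for the mean of $f$, $(f,g):=\av{f\bar g}$, and $L^2_0$, $H^r_0$ for
the spaces of functions with zero mean. We put $D:=-\im\partial$ and $\fH:=-\im\sgn D$, with
$\sgn 0=0$. Thus $\partial\fH=|D|$ and $|D|\fH=-\partial$. Real operators are extended to complex
functions by linearity.

\smallskip\noindent{\bf The water wave equations.}
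In a frame moving with speed $c$, the elevation $\eta$ and the surface potential $\psi$ satisfy
\begin{equation}\label{eq:ww}
 \eta_t=c\eta_x+G(\eta)\psi,\qquad
 \psi_t=c\psi_x-\eta-\frac{\psi_x^2}2+\frac{(G(\eta)\psi+\eta_x\psi_x)^2}{2(1+\eta_x^2)}
 +\frac{\kappa\,\eta_{xx}}{(1+\eta_x^2)^{3/2}},
\end{equation}
where $G(\eta)$ is the Dirichlet--Neumann operator in infinite depth.

We parametrize the surface conformally. For a small real $y\in H^5(\T)$ put
\[
 x(u):=u+\fH y(u),\qquad z:=x+\im y,\qquad R:=|z'|,\qquad J:=R^2 .
\]
In Fourier series,
\begin{equation}\label{eq:zeta}
 y=\av y+\re\sum_{k\ge1}\frac{\zeta_k}{k}e^{-\im ku},\qquad
 z'=1+\zeta,\qquad \zeta:=\sum_{k\ge1}\zeta_ke^{-\im ku}.
\end{equation}
The curve $z$ is the graph of a function $\eta$, and every small smooth graph is obtained in this way.
The map $z$ extends conformally to the lower half-plane, and
$(G(\eta)\psi)\circ x=|D|(\psi\circ x)/x'$; see \cite[Section~3]{NS}. Hence the first right-hand side in
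\eqref{eq:ww} vanishes exactly when $\psi\circ x=c\,\fH y$, up to a constant. For this $\psi$ we have
$\psi_x-c=-c/x'$, and the second right-hand side, evaluated at $x(u)$, equals $-\cB(y)$, where
\begin{equation}\label{eq:B}
 \cB(y):=y+\frac{c^2}2\Big(\frac1J-1\Big)-\kappa\,\frac{x'y''-y'x''}{R^3}.
\end{equation}
The traveling waves are the solutions of $\cB(y)=0$.

\smallskip\noindent{\bf The variational formulation.}
A real variation $v$ of $y$ changes $z$ by $\fH v+\im v$. The functions of this form are those with no
positive frequencies and with imaginary mean. This class is preserved by multiplication and division by
$z'$. So there is an invertible operator $N$, mapping $v$ to a real function $f=Nv$, such that
\begin{equation}\label{eq:N}
 \fH v+\im v=z'\,(\fH f+\im f),\qquad Nv=\frac{x'v-y'\fH v}{J}.
\end{equation}
Taking means in these two formulas gives
\begin{equation}\label{eq:means}
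 \av{Nv}=\av v,\qquad \av{JNv}=\av v+2(v,|D|y).
\end{equation}
Consider the functional
\[
 \cF(y):=\big\langle\tfrac12y^2x'+\kappa R-\tfrac{c^2}2\,y|D|y\big\rangle .
\]
The area swept out by the variation is $JNv\,\di u$. Hence the first variations of $\frac12\av{y^2x'}$
and of the length $\av R$ are the pairings of $JNv$ with $y$ and with minus the curvature. Moreover
$(J^{-1}-1,JNv)=-2(v,|D|y)$ by \eqref{eq:means}. Therefore
\[
 \di\cF(y)[v]=(\cB(y),JNv),
\]
and the traveling waves are the critical points of $\cF$. The derivative of $\cF$ with respect to
$\av y$ is the mass $\av{yx'}=\av y+(y,|D|y)$. We set it to zero, and define
\[
 F(\tilde y):=\cF\big(\tilde y-(\tilde y,|D|\tilde y)\big)\quad(\tilde y\in H_0^5),\qquad
 \Lambda v:=N\big(v-2(v,|D|y)\big)\quad(v\in L^2_0).
\]
The critical points of $F$ correspond to those of $\cF$. With $\Lambda^*\colon L^2\to L^2_0$ the adjoint of
$\Lambda$,
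\begin{equation}\label{eq:Lambda}
 \nabla F=\Lambda^*\big(J\cB(y)\big),\qquad \av{J\Lambda v}=0,\qquad \Lambda^*J=0 .
\end{equation}
The last two identities are equivalent and follow from \eqref{eq:means}.

\paragraph{Wilton ripples.} The next proposition is proved in Appendix~\ref{app:wave}.

\begin{proposition}\label{prop:wave}
For small $\e\in\R$ there is an analytic family $(y,c)\in H^5(\T)\times\R$ of even solutions of
$\cB(y)=0$ such that
\begin{equation}\label{eq:wave}
 \zeta=\e\,(e^{-\im u}+e^{-2\im u})+\cO(\e^2),\qquad
 c=c_0\Big(1+\frac\e4\Big)+\cO(\e^2),\qquad
 \frac1\pi\int_0^{2\pi}\eta\cos x\,\di x=\e+\cO(\e^3).
\end{equation}
Any family of even solutions satisfying \eqref{eq:wave} coincides with it after a change of parameter
$\e\mapsto\e+\cO(\e^3)$.
\end{proposition}

We fix any analytic parametrization satisfying \eqref{eq:wave}. This covers the positive branch as it is
normalized in \cite{HMPS}.

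\paragraph{Linearization.}
Let $(V,B)$ be the velocity at the surface. We linearize \eqref{eq:ww} at the wave, using the shape
derivative $\di_\eta G(\eta)[\hat\eta]\psi=-G(\eta)(B\hat\eta)-\partial_x(V\hat\eta)$ \cite{Lannes}. As in
\cite{NS,BMV,HMPS}, we express the perturbation $(\hat\eta,\hat\psi)$ through
\begin{equation}\label{eq:h}
 h_1:=x'\,(\hat\eta\circ x),\qquad h_2:=(\hat\psi-B\hat\eta)\circ x .
\end{equation}
The linearized system is then $h_t=\cL_\e h$, with
\begin{equation}\label{eq:L}
 \cL_\e=\begin{bmatrix}\partial\circ\frac cJ&|D|\\[2pt]-A&\frac cJ\,\partial\end{bmatrix},\qquad
 A:=\frac{1+(V-c)B_x}{x'}-\frac{\kappa}{x'}\,\partial\circ\frac{x'^2}{R^3}\,\partial\circ\frac1{x'} .
\end{equation}
Here $V,B,B_x$ are evaluated at $x(u)$. We have used $V-c-\im B=-c/z'$, which gives $(c-V)/x'=c/J$.
We never expand $A$. We only use that it is a real symmetric differential operator with leading term
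$-\kappa R^{-3}\partial^2$, so that
\begin{equation}\label{eq:JAJ}
 JAJ=\kappa DRD+W ,
\end{equation}
where $W$ is a bounded real function, analytic in $\e$ and equal to $1$ at $\e=0$.

\paragraph{The Bloch operator.}
The operator $\cL_{\mu,\e}:=e^{-\im\mu u}\cL_\e e^{\im\mu u}\colon H^2\times H^1\to L^2\times L^2$ is obtained
by replacing $D$ with $D+\mu$. For $0<\mu<1$,
\[
 |D+\mu|=|D|+\mu\Sigma,\qquad \Sigma:=\sgn(D+\mu)=\sgn D+\av{\,\cdot\,}.
\]
The Fourier multiplier $\cL_{0,0}$ has the eigenvalues $\im\big(c_0k\pm\sqrt{|k|+|k|^3/2}\big)$, $k\in\Z$.
Zero occurs twice for $k=0$ and once for each of $k=\pm1,\pm2$, and it is isolated. The symbol has
determinant of order $|k|^3$. So, on a small circle around zero, the resolvent is bounded from
$L^2\times L^2$ to $H^2\times H^1$. The operator $\cL_{\mu,\e}\colon H^2\times H^1\to L^2\times L^2$ is norm
continuous in $(\mu,\e)$, and hence so is its Riesz projector for this circle \cite[Chapter~IV, \S3]{Kato}.
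Therefore, for small $(\mu,\e)$, \emph{the spectrum inside the circle consists of six eigenvalues, counted
with multiplicity, and they depend continuously on $\mu$.}

The following theorem reduces their computation to a determinant. Put $\mathsf K:=\diag(1,\frac12)$ and
\begin{equation}\label{eq:AB}
 \mathsf A_+:=\frac32\begin{pmatrix}0&1\\1&-1\end{pmatrix},\quad
 \mathsf A_-:=\frac32\begin{pmatrix}-1&1\\1&-1\end{pmatrix},\quad
 \mathsf B_+:=-\frac38\begin{pmatrix}5&13\\13&2\end{pmatrix},\quad
 \mathsf B_-:=\frac38\begin{pmatrix}4&-3\\-3&2\end{pmatrix}.
\end{equation}

\begin{theorem}\label{thm:matrix}
Let $\mu=\e^2m$ and $\lambda=\im\e\Omega$, where $\frac12<m<3$, $\Omega\in\C$ and $|\Omega|<2$. For all small
$\e\neq0$, the number $\lambda$ is an eigenvalue of $\cL_{\mu,\e}$ if and only if a $5\times5$ matrix
\begin{equation}\label{eq:five}
 \begin{pmatrix}\mathsf d&\e^3\,\mathsf b^*\\ \e^3\,\mathsf b&\e\,\mathsf M\end{pmatrix}
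\end{equation}
is singular. The scalar $\mathsf d$, the column $\mathsf b$ and the $4\times4$ matrix $\mathsf M$ are analytic
in $(\Omega,m,\e)$, also at $\e=0$. The row $\mathsf b^*$ is $\overline{\mathsf b(\bar\Omega)}{}^{\top}$, and
\eqref{eq:five} is Hermitian for real $\Omega$. Moreover,
\begin{gather}
 \mathsf d=1-\frac{(\Omega-c\,\e m)^2}{m}+\cO(\e^3),\qquad
 \mathsf b=\frac{3m}{2\sqrt2}\,(1,2,0,0)^\top+\cO(\e,\Omega^2-m),\label{eq:db}\\
 \mathsf M=
 \underbrace{\begin{pmatrix}\mathsf A_+&\sqrt6\,\Omega I\\ \sqrt6\,\Omega I&\mathsf A_-\end{pmatrix}}_{=:\mathsf M_0}
 +\e\underbrace{\begin{pmatrix}\mathsf B_+-\Omega^2\mathsf K&\mathsf Z\\ \mathsf Z&\mathsf B_--\Omega^2\mathsf K\end{pmatrix}}_{=:\mathsf M_1}
 +\cO(\e^2),\qquad
 \mathsf Z:=\frac{\sqrt6}4\,\Omega I+\frac m2\diag(-1,1),\label{eq:M}\\
 \det\mathsf M_0=36\,\Omega^2\Big(\Omega^2-\frac98\Big),\qquad
 \det\mathsf M\big|_{\Omega=0}=\frac9{16}m^2\e^2+\cO(\e^3).\label{eq:dets}
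\end{gather}
\end{theorem}

\section{The Scalar Pencil and the Long Wave}\label{sec:3}

We first eliminate $h_2$. Define
\begin{equation}\label{eq:T}
\begin{gathered}
 T:=T_0+\mu T_1+\kappa\mu^2R+c\omega\,(J\Sigma+\Sigma J)-\omega^2J|D+\mu|^{-1}J,\\
 T_0:=JAJ-c^2|D|,\qquad T_1:=\kappa(RD+DR)-c^2\Sigma .
\end{gathered}
\end{equation}
For real $\omega$, the operator $T\colon H^2\to L^2$ is symmetric.

\begin{lemma}\label{lem:pencil}
For $0<\mu<1$ and $\omega\in\C$, the number $\im\omega$ is an eigenvalue of $\cL_{\mu,\e}$ if and only if
$Tf=0$ for some nonzero $f\in H^2$.
\end{lemma}

\begin{proof}
Put $h_1=Jf$ and $D_\mu=D+\mu$. The first row of $\cL_{\mu,\e}h=\im\omega h$ says that
$h_2=\im|D_\mu|^{-1}(\omega J-cD_\mu)f$. By \eqref{eq:JAJ}, the second row multiplied by $-J$ then reads
\[
 (\kappa D_\mu RD_\mu+W)f-(\omega J-cD_\mu)|D_\mu|^{-1}(\omega J-cD_\mu)f=0 .
\]
Expanding the products gives $Tf=0$.
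\end{proof}

The next lemma replaces all computations with the coefficients of $A$. We write $F''$ for the derivative
of $\nabla F$ at the wave.

\begin{lemma}\label{lem:identities}
The following identities hold exactly:
\begin{gather}
 T_0(x'/J)=J,\qquad T_0(y'/J)=0,\label{eq:transl}\\
 \Lambda^*T_0\Lambda=F'',\qquad \Lambda^*(J\Sigma+\Sigma J)\Lambda=2\sgn D .\label{eq:conj}
\end{gather}
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{eq:dB}
 T_0Nv=J\,\di\cB(y)[v].
\end{equation}
By density we may take $v$ real and smooth. Let $(\eta_\tau,\psi_\tau)$ be the surface and the potential
associated in Section~\ref{sec:2} with $y+\tau v$. This is a $C^1$ curve in $H^4\times H^4$. Along it, the
vector field \eqref{eq:ww} equals $(0,-\cB(y+\tau v))$ in the conformal parameter. We differentiate at
$\tau=0$, where $\cB(y)=0$. In the variables \eqref{eq:h}, the tangent vector $h$ satisfies
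\[
 \cL_\e h=(0,-\di\cB(y)[v]),\qquad h_1=x'v-y'\fH v=Jf,\qquad f:=Nv .
\]
The first row is $cf'+|D|h_2=0$, so $h_2'=c|D|f$. The second row is then
$-AJf+c^2J^{-1}|D|f=-\di\cB(y)[v]$, which is \eqref{eq:dB}.

By \eqref{eq:B}, $\di\cB(y)[1]=1$ and $\di\cB(y)[y']=\cB(y)'=0$. Since $N1=x'/J$ and $Ny'=y'/J$, this gives
\eqref{eq:transl}. Differentiating the first formula in \eqref{eq:Lambda} at the wave and using
\eqref{eq:dB} gives $F''=\Lambda^*T_0\Lambda$.

Finally, let $f_j=Nv_j$ be real, $j=1,2$. Multiply the conjugate of \eqref{eq:N} for $v_1$ by \eqref{eq:N}
for $v_2$, and take imaginary parts:
\[
 v_2\,\fH v_1-v_1\,\fH v_2=J\,(f_2\,\fH f_1-f_1\,\fH f_2).
\]
Taking means, we get $N^*(J\fH+\fH J)N=2\fH$. As $\fH$ ignores constants, the same holds with $\Lambda$ in
place of $N$. Now $\Sigma=\im\fH+\av{\,\cdot\,}$, and the mean contributes nothing by \eqref{eq:Lambda}.
\end{proof}

\begin{lemma}[The long wave]\label{lem:long}
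Let $g:=1/z'$, $\omega=\e\Omega$ and $\mu=\e^2m$. Then
\[
 Tg=\Delta J+\rho,\qquad \Delta:=1+\kappa\mu^2-\frac{(\omega-c\mu)^2}{\mu},
\]
where $\rho$ is analytic in $(\Omega,m,\e)$ with values in $L^2$, and
\begin{equation}\label{eq:rho}
 \rho=\e^3\Big[m\Big(\frac32\cos u+3\cos2u\Big)+(m-\Omega^2)\Big(e^{\im u}+\frac12e^{2\im u}\Big)\Big]+\cO(\e^4).
\end{equation}
\end{lemma}

\begin{proof}
Since $g=(x'-\im y')/J$, \eqref{eq:transl} gives $T_0g=J$. The function $g-1$ has only negative frequencies,
and $Jg-1=\bar\zeta$ has only positive ones. Hence $\Sigma g=2-g$ and $\Sigma(Jg)=Jg$, and therefore
\[
 (J\Sigma+\Sigma J)g=2J,\qquad J|D+\mu|^{-1}Jg=\frac J\mu+J|D+\mu|^{-1}\bar\zeta .
\]
Inserting these in \eqref{eq:T}, we obtain $Tg=\Delta J+\rho$ with
\[
 \rho=\kappa\mu\,(RD+DR)g+c^2\mu\,(g+J-2)+\kappa\mu^2(Rg-J)-\omega^2J|D+\mu|^{-1}\bar\zeta .
\]
This is analytic, because $\bar\zeta$ has zero mean. Up to $\cO(\e^2)$ we have $g=1-\zeta$,
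$R=1+\frac12(\zeta+\bar\zeta)$ and $J=1+\zeta+\bar\zeta$. Thus
\[
 \rho=\mu\Big(\frac34|D|\zeta+\frac14|D|\bar\zeta+\frac32\bar\zeta\Big)-\omega^2|D|^{-1}\bar\zeta+\cO(\e^4),
\]
and \eqref{eq:rho} follows from \eqref{eq:wave}.
\end{proof}

\section{Matrix Representation of the Pencil}\label{sec:4}

In this section we prove Theorem~\ref{thm:matrix}. Let $\Pi$ be the orthogonal projector of $L^2_0$ onto the
modes $|k|=1,2$, and let $\Pi^\perp$ be the projector onto the modes $|k|\ge3$. On the range of $\Pi$ we use the
orthonormal basis
\[
 \sqrt2\cos u,\qquad\sqrt2\cos2u,\qquad\im\sqrt2\sin u,\qquad\im\sqrt2\sin2u .
\]
In this basis $\sgn D=\left(\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\right)$ and $|D|=\diag(1,2,1,2)$. If
$S\colon H^2_0\to L^2_0$ is an operator whose block $S_\perp:=\Pi^\perp S\Pi^\perp$ is invertible, its Schur
complement is the $4\times4$ matrix
\[
 \Sch S:=\Pi S\Pi-\Pi S\,S_\perp^{-1}\,\Pi^\perp S\Pi .
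\]
At $\e=0$, the Hessian $F''=T_0|_{H_0^2}$ has symbol $\frac12(|k|-1)(|k|-2)$. So $\Sch S$ is defined for all $S$
close to this operator. The following lemma is proved in Appendix~\ref{app:wave}.

\begin{lemma}\label{lem:hess}
$\Sch F''=\e\diag(\mathsf A_+,\mathsf A_-)+\e^2\diag(\mathsf B_+,\mathsf B_-)+\cO(\e^3)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
{\bf Splitting off the long wave.}
The map $(\ell,v)\mapsto\ell g+\Lambda v$ reduces to $\ell+v$ at $\e=0$. Hence it is an isomorphism from
$\C\times H^2_0$ to $H^2$, and from $\C\times L^2_0$ to $L^2$. We write $f=\ell g+\Lambda v$ and test $Tf=0$
against $g$ and against the range of $\Lambda$. We have $(J,g)=\av{z'}=1$ and $\Lambda^*J=0$. By
Lemma~\ref{lem:long} and the symmetry of $T$, the equation $Tf=0$ is therefore equivalent to
\begin{equation}\label{eq:block}
 \begin{pmatrix}\Delta+(\rho,g)&(\Lambda^*\rho)^*\\ \Lambda^*\rho&S\end{pmatrix}
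 \begin{pmatrix}\ell\\v\end{pmatrix}=0,\qquad S:=\Lambda^*T\Lambda .
\end{equation}
As in the statement, the adjoint of the column $\Lambda^*\rho$ is taken at $\bar\Omega$. By \eqref{eq:conj},
\begin{equation}\label{eq:S}
 S=F''+2c\omega\sgn D+\Lambda^*\big(\mu T_1+\kappa\mu^2R-\omega^2J|D+\mu|^{-1}J\big)\Lambda .
\end{equation}
Since $J\Lambda v$ has zero mean, the singularity of $|D+\mu|^{-1}$ at $\mu=0$ does not appear in
\eqref{eq:S}. So $S$ is analytic in the three independent variables $(\omega,\mu,\e)$ near the origin.

\smallskip\noindent{\bf Eliminating the modes $|k|\ge3$.}
At $\e=0$, the operator $S$ is a Fourier multiplier for all $\omega$ and $\mu$. Its off-diagonal blocks
$\Pi S\Pi^\perp$ and $\Pi^\perp S\Pi$ are therefore divisible by $\e$. It follows that the second terms of
$\mathsf S:=\Sch S$ and of $\Sch F''$ differ by $\cO(\e^2\omega,\e^2\mu)$. Also
$\Lambda^*T_1\Lambda=(|D|-\frac32)\sgn D$ at $\e=0$. Hence, on the range of $\Pi$,
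\begin{equation}\label{eq:Sred}
 \mathsf S=\Sch F''+\Big(2c\omega+\mu\big(|D|-\tfrac32\big)\Big)\sgn D-\omega^2|D|^{-1}
 +\cO(\e^2\omega,\ \e\omega^2,\ \e\mu,\ \mu^2,\ \mu\omega^2).
\end{equation}
Put $\omega=\e\Omega$ and $\mu=\e^2m$. The remainder is then $\cO(\e^3)$, and
$2c=\sqrt6\,(1+\frac\e4)+\cO(\e^2)$. By Lemma~\ref{lem:hess}, $\mathsf S=\e\mathsf M$ with $\mathsf M$ as in
\eqref{eq:M}.

We now solve the $\Pi^\perp$ component of \eqref{eq:block} for $\Pi^\perp v$ and substitute it in the other
components. The corner entry changes by $\cO(\e^6)$ and becomes $\mathsf d=\Delta+\cO(\e^3)$. The column becomes
\[
 \e^3\mathsf b=\Pi\Lambda^*\rho-\Pi S\,S_\perp^{-1}\,\Pi^\perp\Lambda^*\rho=\Pi\rho+\cO(\e^4).
\]
Together with Lemma~\ref{lem:pencil} and \eqref{eq:rho}, this gives \eqref{eq:five} and \eqref{eq:db}.

\smallskip\noindent{\bf The two determinants.}
The matrix $\mathsf S$ vanishes at $(\omega,\mu,\e)=0$. Put $w_1:=\sqrt6\,\omega-\frac\mu2$ and
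$w_2:=\sqrt6\,\omega+\frac\mu2$. By \eqref{eq:Sred}, the linear part of $\mathsf S$ has determinant
\begin{equation}\label{eq:lin}
 \det\begin{pmatrix}\e\mathsf A_+&\diag(w_1,w_2)\\ \diag(w_1,w_2)&\e\mathsf A_-\end{pmatrix}
 =w_1^2w_2^2-\frac94\e^2\,w_1(w_1+2w_2).
\end{equation}
Taking $\mu=0$ gives the formula for $\det\mathsf M_0$.

Now take $\omega=0$. We claim that the analytic function $\det\mathsf S$ is divisible by $\mu^2$. Fix a small
$\e\ne0$. The function $\phi:=\Lambda y'=y'/J$ is real and odd, so $(T_1\phi,\phi)=0$. Also $T_0\phi=0$ by
\eqref{eq:transl}. Hence $Sy'=\cO(\mu)$ and $(Sy',y')=\cO(\mu^2)$. For every $v\in H_0^2$, the definition of the
Schur complement gives
\[
 \mathsf S\Pi v=\Pi Sv-\Pi S\,S_\perp^{-1}\,\Pi^\perp Sv,\qquad
 (\mathsf S\Pi v,\Pi v)=(Sv,v)-(S_\perp^{-1}\Pi^\perp Sv,\Pi^\perp Sv).
\]
Take $v=y'$, and choose an orthonormal basis whose first vector is parallel to $\Pi y'\neq0$. In this basis the
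first row and column of $\mathsf S$ are $\cO(\mu)$, and their common entry is $\cO(\mu^2)$. This proves the claim.

The quartic part of $\det\mathsf S$ is \eqref{eq:lin}. So, at $\omega=0$,
\[
 \det\mathsf S=\mu^2\Big(\frac9{16}\e^2+\frac1{16}\mu^2+\cO(\e^3,\mu^3)\Big).
\]
Putting $\mu=\e^2m$ and dividing by $\e^4$ completes the proof of \eqref{eq:dets}.
\end{proof}

\section{Spectral Analysis}\label{sec:5}

By Theorem~\ref{thm:matrix}, $\lambda=\im\e\Omega$ is an eigenvalue exactly when
\begin{equation}\label{eq:disp}
 \mathcal E:=\mathsf d\,P-\e^5Q=0,\qquad P:=\det\mathsf M,\qquad Q:=\mathsf b^*(\adj\mathsf M)\,\mathsf b ,
\end{equation}
where $\adj$ is the adjugate. The functions $\mathsf d,P,Q$ are analytic, and real for real $\Omega$. At $\e=0$,
\begin{equation}\label{eq:E0}
 \mathcal E=36\Big(1-\frac{\Omega^2}m\Big)\,\Omega^2\,(\Omega^2-\Omega_0^2),\qquad \Omega_0:=\sqrt{\frac98}=\frac3{2\sqrt2}.
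\end{equation}
The next two lemmas hold for both signs of $\e$.

\begin{lemma}\label{lem:G}
For $1\le m\le2$ and small $\e\ne0$, equation \eqref{eq:disp} has a real root in each of the intervals
$(-\frac12,0)$ and $(0,\frac12)$.
\end{lemma}

\begin{proof}
By \eqref{eq:E0}, $\mathcal E<0$ at $\Omega=\pm\frac12$. By \eqref{eq:db} and \eqref{eq:dets},
$\mathcal E=\frac9{16}m^2\e^2+\cO(\e^3)>0$ at $\Omega=0$.
\end{proof}

\begin{lemma}\label{lem:collision}
Let $\sigma=\pm1$. Near $(\Omega,m,\e)=(\sigma\Omega_0,\frac98,0)$, equation \eqref{eq:disp} is equivalent to
\begin{equation}\label{eq:nf}
 (\Omega-\Omega_*)^2=a^2-\e^5\gamma^2 ,
\end{equation}
where $\Omega_*,a,\gamma$ are real-valued analytic functions of $(m,\e)$ such that
\begin{gather}
 2a=\sqrt m-\Omega_0+\e\Big(\frac{51\sqrt2}{64}+\sigma\frac{19\sqrt6}{36}\,m\Big)+\cO(\e^2),\label{eq:a}\\
 \Omega_*=\sigma(\Omega_0+a)+\cO(\e),\qquad \gamma\big(\tfrac98,0\big)=\gamma_0:=\frac{27\sqrt2}{128}.\label{eq:gamma}
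\end{gather}
\end{lemma}

\begin{proof}
We call $(\sigma\Omega_0,\frac98,0)$ the base point. Both $\mathsf d$ and $P$ have a simple zero in $\Omega$
there. By \eqref{eq:db}, the zero of $\mathsf d$ is
\[
 \Omega_1=\sigma\sqrt m+\frac{\sqrt6}2\,m\e+\cO(\e^2),
\]
and $\partial_\Omega\mathsf d=-2\sigma/\Omega_0$ at the base point.

The real symmetric matrix $\mathsf M_0(\sigma\Omega_0)$ has rank three, since its determinant has a simple zero.
Its kernel is spanned by
\[
 \xi:=\Big(1,\,-1,\,\frac{\sigma}{\sqrt3},\,-\frac{2\sigma}{\sqrt3}\Big)^{\top}.
\]
So its adjugate is $C\xi\xi^\top$ for some $C\ne0$. By Jacobi's formula and \eqref{eq:M}, at
$\Omega=\sigma\Omega_0$ and $\e=0$,
\begin{align*}
 \partial_\Omega P&=C\,\xi^\top(\partial_\Omega\mathsf M_0)\,\xi=6\sqrt2\,\sigma C,\\
 \partial_\e P&=C\,\xi^\top\mathsf M_1\xi
 =C\Big(\frac{57}8+3-\frac{45}{16}+\frac94+\frac{\sigma m}{\sqrt3}\Big)
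 =C\Big(\frac{153}{16}+\frac{\sigma m}{\sqrt3}\Big).
\end{align*}
The five terms come from $\mathsf B_+$, $\mathsf B_-$, $\mathsf K$ and the two parts of $\mathsf Z$, in this
order. Thus the zero of $P$ is
\[
 \Omega_2=\sigma\Omega_0-\e\Big(\sigma\frac{51\sqrt2}{64}+\frac{\sqrt6}{36}\,m\Big)+\cO(\e^2),
\]
and $a:=\frac\sigma2(\Omega_1-\Omega_2)$ satisfies \eqref{eq:a}.

At the base point, $\partial_\Omega\mathsf d\,\partial_\Omega P=-16C$ and
$Q=C|\xi^\top\mathsf b|^2=C(\frac98)^3$. Dividing \eqref{eq:disp} by a nonvanishing analytic factor, we obtain
\[
 (\Omega-\Omega_1)(\Omega-\Omega_2)+t\,U(\Omega,m,\e)=0,\qquad t=\e^5,
\]
where $U=\frac1{16}(\frac98)^3=\frac{729}{8192}=\gamma_0^2$ at the base point.

Regard $t$ as an independent small parameter. By the Weierstrass preparation theorem, the left-hand side is a
nonvanishing analytic function times $(\Omega-\Omega_*)^2+\mathcal D$, where $\Omega_*$ and $\mathcal D$ are
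analytic in $(m,\e,t)$. The factorization is unique, so they are real for real arguments. At $t=0$ the
nonvanishing factor is $1$, $\Omega_*=\frac12(\Omega_1+\Omega_2)$ and $\mathcal D=-a^2$. Differentiating the
factorization in $t$ at the base point, where $\Omega=\Omega_*$ and $\mathcal D=0$, gives
$\partial_t\mathcal D=\gamma_0^2$. Hence $\mathcal D=-a^2+t\gamma^2$, with $\gamma$ analytic and equal to
$\gamma_0$ at the base point. It remains to put $t=\e^5$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:isolas}]
For $X\in\{E,H\}$ we apply Lemma~\ref{lem:collision} with $\sigma=\sigma_X$. We take $\delta$ and $\e_*$ so small
that, in $\cW$, both roots of \eqref{eq:nf} lie in the neighborhood given by that lemma and within distance
$\frac12$ of $\sigma\Omega_0$. They give the eigenvalues
\[
 \lambda_X^\pm=\im\omega_X\pm\sqrt{D_X},\qquad \omega_X:=\e\Omega_*,\qquad D_X:=\e^7\gamma^2-\e^2a^2 .
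\]
Lemma~\ref{lem:G} gives two purely imaginary eigenvalues $\lambda_G^\pm$.

\smallskip\noindent{\bf The instability intervals.}
Put $\chi:=a/\gamma$. At $(m,\e)=(\frac98,0)$ we have $\chi=0$ and
$\partial_m\chi=1/(4\Omega_0\gamma_0)=\frac{64}{81}$. After decreasing $\delta$ and $\e_*$, the function $\chi$
is increasing in $m$ and has an analytic inverse $m=\mathsf m(\chi,\e)$. Since
\begin{equation}\label{eq:Dchi}
 D_X=\e^2\gamma^2\,(\e^5-\chi^2),
\end{equation}
we define
\[
 \mu_X^0:=\e^2\,\mathsf m(0,\e),\qquad \mu_X^\pm:=\e^2\,\mathsf m(\pm\e^{5/2},\e).
\]
Then $D_X$ is positive between $\mu_X^-$ and $\mu_X^+$, zero at these two points, and negative elsewhere.
Solving $a=0$ in \eqref{eq:a} gives
\[
 \mathsf m(0,\e)=\frac98-2\Omega_0\,\e\Big(\frac{51\sqrt2}{64}+\sigma_X\frac{19\sqrt6}{32}\Big)+\cO(\e^2),
\]
and $\partial_\chi\mathsf m=\frac{81}{64}+\cO(\e,\chi)$. This proves \eqref{eq:mu}, and the ordering of the six
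functions follows for small $\e$.

If $\mu$ is not one of the four endpoints, the six eigenvalues just found are distinct. They are therefore all
the eigenvalues near the origin, and they are simple. By continuity in $\mu$, the same list gives the eigenvalues
with multiplicity at the endpoints. This proves Theorem~\ref{thm:main}.

\smallskip\noindent{\bf The discriminant.}
For $\mu=\mu_X^0+\nu$ we have $m-\mathsf m(0,\e)=\nu/\e^2$, and so
\[
 \gamma=\gamma_0+\cO\Big(\e,\frac\nu{\e^2}\Big),\qquad
 a=\frac{\nu}{\e^2}\Big(\frac1{4\Omega_0}+\cO\Big(\e,\frac\nu{\e^2}\Big)\Big).
\]
As $16\Omega_0^2=18$, this gives \eqref{eq:D}.

\smallskip\noindent{\bf The isolas.}
Regard $\gamma$ and $\Omega_*$ as analytic functions of $(\chi,\e)$, and put $\chi=\e^{5/2}\sin\theta$. By
\eqref{eq:Dchi}, $\Gamma_X(\e)$ is the image of the real analytic map
\[
 \lambda(\theta):=\e^{7/2}\gamma\cos\theta+\im\e\,\Omega_*,\qquad\theta\in\T .
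\]
By \eqref{eq:gamma}, $\partial_\chi\Omega_*=\sigma_X\gamma_0+\cO(\e,\chi)$. Hence
\[
 \e^{-7/2}\big(\lambda(\theta)-\im\e\,\Omega_*|_{\chi=0}\big)=\gamma_0e^{\im\sigma_X\theta}+\cO(\e)
 \qquad\text{in }C^2(\T).
\]
A closed curve that is $C^2$-close to a circle is regular and simple, and its curvature does not vanish. So it
bounds a strictly convex domain. The same formula gives the maximum of $|\re\lambda|$. The curve meets the
imaginary axis where $\cos\theta=0$. There $\di\chi/\di\theta=0$, so the tangent is horizontal. Finally,
$\operatorname{Im}\lambda=\sigma_X\Omega_0\e+\cO(\e^2)$ on the curve, which determines its half-plane.
\end{proof}

\appendix

\section{Expansion of the Wilton ripples and of the Hessian}\label{app:wave}

Here we prove Proposition~\ref{prop:wave} and Lemma~\ref{lem:hess}.

\smallskip\noindent{\bf The reduced functional.}
Put $c^2=\frac32+s$ and $\mathcal I:=(\tilde y,|D|\tilde y)=\frac12\sum_k|\zeta_k|^2/k$. By the definition of $F$,
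\[
 F=\tfrac12\av{\tilde y^2}+\tfrac12\av{\tilde y^2|D|\tilde y}-\tfrac12\mathcal I^2-\tfrac{c^2}2\mathcal I+\tfrac12\av R .
\]
By \eqref{eq:zeta}, $2\av{\tilde y^2}=\sum_k|\zeta_k|^2/k^2$ and
$2\av{\tilde y^2|D|\tilde y}=\re\sum_{j,k}\zeta_j\zeta_k\bar\zeta_{j+k}/(jk)$. For the length we use
\[
 \av R=\big\|\sqrt{1+\zeta}\,\big\|^2=\big\|1+\tfrac12\zeta-\tfrac18\zeta^2+\tfrac1{16}\zeta^3-\cdots\big\|^2 ,
\]
where $\|\cdot\|$ is the $L^2$ norm. All powers of $\zeta$ have zero mean. So, up to terms of degree five in $\zeta$,
\begin{align*}
 4F=2&+\sum_{k\ge1}\frac{\frac12(k-1)(k-2)-sk}{k^2}\,|\zeta_k|^2
 +\re\sum_{j,k\ge1}\Big(\frac1{jk}-\frac14\Big)\zeta_j\zeta_k\bar\zeta_{j+k}\\
 &-\frac12\Big(\sum_{k\ge1}\frac{|\zeta_k|^2}k\Big)^2+\frac1{32}\|\zeta^2\|^2+\frac18\re(\zeta^3,\zeta).
\end{align*}
The map $\nabla F\colon H^5_0\to H^3_0$ is analytic. At the origin and for $s=0$, its derivative is invertible on
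the modes $|k|\ge3$. By the implicit function theorem, the equation $\Pi^\perp\nabla F=0$ determines these modes
as analytic functions of $(\zeta_1,\zeta_2,s)$. They are $\cO(r^2)$, where $r:=|\zeta_1|+|\zeta_2|$, and they
respect the reflection $u\mapsto-u$. Let $\Phi(\zeta_1,\zeta_2,s)$ be the resulting value of $4F-2$. Its critical
points in $(\zeta_1,\zeta_2)$ correspond to the small critical points of $F$.

The coefficient of $\zeta_2^2\bar\zeta_4$ vanishes. So at second order only $\zeta_3$ is forced, through the terms
$\frac19|\zeta_3|^2+\frac12\re\zeta_1\zeta_2\bar\zeta_3$, whose critical value is $-\frac9{16}|\zeta_1\zeta_2|^2$.
On the modes $1$ and $2$ we have $\|\zeta^2\|^2=|\zeta_1|^4+4|\zeta_1\zeta_2|^2+|\zeta_2|^4$ and
$(\zeta^3,\zeta)=0$. Therefore
\begin{equation}\label{eq:Phi}
 \Phi=-s\Big(|\zeta_1|^2+\frac12|\zeta_2|^2\Big)+\frac34\re\zeta_1^2\bar\zeta_2
 -\frac{15}{32}|\zeta_1|^4-\frac{15}{16}|\zeta_1\zeta_2|^2-\frac3{32}|\zeta_2|^4+\cO(r^5,sr^4),
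\end{equation}
with an analytic remainder.

\begin{proof}[Proof of Proposition~\ref{prop:wave}]
Even waves correspond to real values $\zeta_1=\alpha$, $\zeta_2=\beta$ with $\Phi_\alpha=\Phi_\beta=0$. The
derivatives in the imaginary directions vanish by reflection symmetry. Put $\beta=\alpha\beta_1$ and $s=\alpha s_1$.
After division by $\alpha^2$, the equations become
\[
 -2s_1+\frac32\beta_1=\frac{15}8\,\alpha\,(1+\beta_1^2)+\cO(\alpha^2),\qquad
 -s_1\beta_1+\frac34=\frac38\,\alpha\beta_1(5+\beta_1^2)+\cO(\alpha^2).
\]
At $\alpha=0$ they have the solution $(\beta_1,s_1)=(1,\frac34)$, with Jacobian $-3$. Hence a unique analytic
branch passes through this point, and on it
\[
 \beta=\alpha-\tfrac14\alpha^2+\cO(\alpha^3),\qquad s=\tfrac34\alpha-\tfrac{33}{16}\alpha^2+\cO(\alpha^3).
\]
To first order, $y'=-\alpha(\sin u+\sin2u)$ and $\fH y=\alpha(\sin u+\frac12\sin2u)$. Integrating by parts,
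\[
 \frac1\pi\int_0^{2\pi}\eta\cos x\,\di x=-2\av{y'\sin(u+\fH y)}
 =\alpha-2\av{y'\,\fH y\,\cos u}+\cO(\alpha^3)=\alpha+\frac34\alpha^2+\cO(\alpha^3).
\]
So the last condition in \eqref{eq:wave} is equivalent to the first of the expansions
\begin{equation}\label{eq:abs}
 \alpha=\e-\tfrac34\e^2+\cO(\e^3),\qquad \beta=\e-\e^2+\cO(\e^3),\qquad s=\tfrac34\e-\tfrac{21}8\e^2+\cO(\e^3),
\end{equation}
and the other two follow from it. This gives \eqref{eq:wave}. Conversely, a family satisfying \eqref{eq:wave} has
$(\beta_1,s_1)\to(1,\frac34)$ as $\e\to0$. It therefore lies on this branch and satisfies \eqref{eq:abs}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hess}]
Differentiating the identity $\Pi^\perp\nabla F=0$ shows that $\Sch F''$ is the Hessian of the reduced functional
$\frac14\Phi$. The variation $\sum_{k=1,2}(p_k\cos ku+q_k\sin ku)$ changes $\zeta_k$ by $k(p_k+\im q_k)$. The mixed
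derivatives in $p$ and $q$ vanish by reflection symmetry, so the factor $\im$ in our basis has no effect. Hence
$\Sch F''=\diag(\frac12\Phi_{pp},\frac12\Phi_{qq})$.

By \eqref{eq:Phi} and \eqref{eq:abs}, the entries of $\frac12\Phi_{pp}$ are, up to $\cO(\e^3)$,
\begin{align*}
 \tfrac12\Phi_{\alpha\alpha}&=-s+\tfrac34\beta-\tfrac{45}{16}\alpha^2-\tfrac{15}{16}\beta^2=-\tfrac{15}8\e^2,\\
 \Phi_{\alpha\beta}&=\tfrac32\alpha-\tfrac{15}4\alpha\beta=\tfrac32\e-\tfrac{39}8\e^2,\\
 2\Phi_{\beta\beta}&=-2s-\tfrac{15}4\alpha^2-\tfrac94\beta^2=-\tfrac32\e-\tfrac34\e^2 .
\end{align*}
These are the entries of $\e\mathsf A_++\e^2\mathsf B_+$.

At a critical point, the Hessian in $q$ may be computed with the phases in $\zeta_1=\alpha e^{\im\theta_1}$ and
$\zeta_2=\beta e^{\im\theta_2}$. To first order, $\theta_1=q_1/\alpha$ and $\theta_2=2q_2/\beta$. The only explicit
term of \eqref{eq:Phi} that depends on the phases is $\frac34\alpha^2\beta\cos(2\theta_1-\theta_2)$. Thus
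\[
 \frac12\Phi_{qq}=-\frac32\begin{pmatrix}\beta&-\alpha\\-\alpha&\alpha^2/\beta\end{pmatrix}+\cO(\e^3)
 =\e\mathsf A_-+\e^2\mathsf B_-+\cO(\e^3).\qedhere
\]
\end{proof}

\section{The negative branch}\label{app:neg}

For $\e<0$ we have $\eta(x+\pi)=|\e|(\cos x-\frac12\cos2x)+\cO(\e^2)$. So $\e<0$ describes the negative branch, up
to a translation that does not affect the spectrum.

\begin{proposition}
For small $\e<0$ and $\e^2\le\mu\le2\e^2$, the six eigenvalues of $\cL_{\mu,\e}$ near the origin are purely
imaginary and simple.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:G} gives two real roots of \eqref{eq:disp}, and we need four more. If $|m-\frac98|<\delta$, the
right-hand side of \eqref{eq:nf} is positive because $\e^5<0$. This gives two distinct real roots near each of
$\pm\Omega_0$. On the rest of $[1,2]$, which is compact, the roots $\pm\sqrt m$ and $\pm\Omega_0$ of \eqref{eq:E0}
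are simple. They persist as real roots for small $\e$.
\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{Bab} K.~I. Babenko. \emph{Some remarks on the theory of surface waves of finite amplitude}.
Soviet Math. Dokl. \textbf{35} (1987), 599--603.

\bibitem{BBMM} T. Barbieri, M. Berti, A. Maspero and M. Mazzucchelli. \emph{Bifurcation of gravity-capillary Stokes
waves with constant vorticity}. J. Differential Equations \textbf{451} (2026), 113753.

\bibitem{BMV} M. Berti, A. Maspero and P. Ventura. \emph{Full description of Benjamin--Feir instability of Stokes
waves in deep water}. Invent. Math. \textbf{230} (2022), 651--711.

\bibitem{BrM} T.~J. Bridges and A. Mielke. \emph{A proof of the Benjamin--Feir instability}.
Arch. Ration. Mech. Anal. \textbf{133} (1995), 145--198.

\bibitem{BDT} B. Buffoni, E.~N. Dancer and J.~F. Toland. \emph{The sub-harmonic bifurcation of Stokes waves}.
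Arch. Ration. Mech. Anal. \textbf{152} (2000), 241--271.

\bibitem{CN} W. Craig and D.~P. Nicholls. \emph{Traveling two and three dimensional capillary gravity water waves}.
SIAM J. Math. Anal. \textbf{32} (2000), 323--359.

\bibitem{DT} B. Deconinck and O. Trichtchenko. \emph{Stability of periodic gravity waves in the presence of surface
tension}. Eur. J. Mech. B Fluids \textbf{46} (2014), 97--108.

\bibitem{DMP} S. Dyachenko, R. Marangell and D.~E. Pelinovsky. \emph{Recurrent bifurcations of stability spectra for
steep Stokes waves in a deep fluid}. arXiv:2604.12269 (2026).

\bibitem{DP} S. Dyachenko and D.~E. Pelinovsky. \emph{Bifurcations of unstable eigenvalues for Stokes waves derived
from conserved energy}. Phys. D \textbf{483} (2025), 134925.

\bibitem{DS} S.~A. Dyachenko and A. Semenova. \emph{Quasiperiodic perturbations of Stokes waves: secondary
bifurcations and stability}. arXiv:2306.17377 (2023).

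\bibitem{HMPS} T.-Y. Hsiao, A. Maspero, S. Pasquali and C. Sun. \emph{Modulational instability of Wilton ripples in
deep water}. arXiv:2611.41814 (2026).

\bibitem{HY} V.~M. Hur and Z. Yang. \emph{Stable and unstable capillary-gravity waves}. arXiv:2311.01368.

\bibitem{Jones} M.~C.~W. Jones. \emph{Nonlinear stability of resonant capillary-gravity waves}.
Wave Motion \textbf{15} (1992), 267--283.

\bibitem{Kato} T. Kato. \emph{Perturbation Theory for Linear Operators}. Springer, 1966.

\bibitem{Lannes} D. Lannes. \emph{The Water Waves Problem: Mathematical Analysis and Asymptotics}.
American Mathematical Society, 2013.

\bibitem{LHS} M.~S. Longuet-Higgins and R.~W. Stewart. \emph{Changes in the form of short gravity waves on long waves
and tidal currents}. J. Fluid Mech. \textbf{8} (1960), 565--583.

\bibitem{NS} H.~Q. Nguyen and W.~A. Strauss. \emph{Proof of modulational instability of Stokes waves in deep water}.
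Comm. Pure Appl. Math. \textbf{76} (2023), 1035--1084.

\bibitem{Pl} P.~I. Plotnikov. \emph{Nonuniqueness of solutions of the problem of solitary waves and bifurcation of
critical points of smooth functionals}. Math. USSR-Izv. \textbf{38} (1992), 333--357.

\bibitem{RS} J. Reeder and M. Shinbrot. \emph{On Wilton ripples, II: Rigorous results}.
Arch. Ration. Mech. Anal. \textbf{77} (1981), 321--347.

\bibitem{SW} C. Sun and E. Wahl\'en. \emph{On the spectral stability of periodic capillary-gravity waves}.
arXiv:2509.17534 (2025).

\bibitem{TJ} J.~F. Toland and M.~C.~W. Jones. \emph{The bifurcation and secondary bifurcation of capillary-gravity
waves}. Proc. Roy. Soc. London Ser. A \textbf{399} (1985), 391--417.

\bibitem{TDW} O. Trichtchenko, B. Deconinck and J. Wilkening. \emph{The instability of Wilton ripples}.
Wave Motion \textbf{66} (2016), 147--155.

\bibitem{Wilton} J.~R. Wilton. \emph{On ripples}. Philos. Mag. (6) \textbf{29} (1915), 688--700.

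\end{thebibliography}
\end{document}
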